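\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Aloc}{\mathcal A_{\rm loc}}
\newcommand{\B}{\mathcal B}
\newcommand{\Hs}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\hG}{\widehat G}
\newcommand{\hu}{\hat\upsilon}
\newcommand{\ev}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}

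\begin{document}

\title{The stability of the index of one-dimensional fermionic SPT phases: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourne and Ogata assign an index in $\Z_2\times H^1(G,\Z_2)\times H^2(G,U(1)_{\pp})$ to each unique gapped ground state of a fermionic chain with a finite on-site symmetry group $G$, and prove that it is constant along smooth gapped paths. We give a short proof of this invariance that does not use automorphic equivalence. The gap enters through one variational lemma, which we apply to the half-chain parity and to the exchange of the right halves of two copies of the chain. The proof covers anti-unitary symmetries, and the path need only be continuous.
\end{abstract}

\maketitle

\section{Introduction}

Symmetry protected topological (SPT) phases \cite{GW} are the classes of symmetric Hamiltonians with a unique gapped ground state, taken up to deformations that keep both the symmetry and the gap. In one dimension they are told apart by the projective action of the symmetry on half of the chain. This was first seen for matrix product states \cite{PTBO}, and the fermionic version was worked out in \cite{FK}.

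For general ground states of infinite spin chains, Ogata \cite{Ogata} defined such an index from the split property \cite{Matsui13} and proved that it is an invariant. For fermions, a $\Z_2$-index was introduced in \cite{BSB,Matsui20}. Bourne and Ogata \cite{BO} extended it to an arbitrary finite on-site symmetry group and showed that the resulting index is constant along gapped paths \cite[Theorem 3.3]{BO}. That theorem is the subject of this paper.

The proof in \cite{BO} constructs an automorphism that carries one ground state to the other \cite{BMNS,MO}, and then factorizes it across a cut as in \cite{Ogata}. Both steps rest on Lieb--Robinson estimates, and the first assumes that the ground state is differentiable in the parameter, with a quantitative bound. The fermionic automorphic equivalence theorem of Becker, Teufel and Wesle \cite{BTW} has a hypothesis of the same kind. When there is a continuous symmetry, Tasaki has an elementary alternative. His twist index is stable because of the gap and the continuity of local expectation values \cite{Tasaki18,Tasaki23}, and for spin chains with $U(1)\rtimes\Z_2$ symmetry it equals Ogata's index \cite{Tasaki26}. A finite group, however, provides no slowly varying twist.

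In this paper we use a variational argument, in Tasaki's spirit, with a sharp twist. Let $S$ exchange the right halves of two copies of the chain. Conjugation by $S$ changes the Hamiltonian by a strictly local term, so $S$ maps the ground state to the gapped ground state of a local perturbation. A local operator that nearly prepares this vector at one value of the parameter has small energy at nearby values, and therefore nearly prepares it there as well. Hence the matrix elements of the non-local operator $S$ are continuous in modulus. These matrix elements detect whether a vector is a product across the cut, and the index can be read off from a single product vector. Exchanges of copies are a familiar device: they appear in the order parameters for SPT phases of \cite{HPCS,PT}.

\subsection{Setting and outline}

Let $\A$ be the CAR-algebra over $\ell^2(\Z)\otimes\C^d$, let $\A_X$ be the subalgebra of a set $X\subset\Z$, and let $\Aloc$ be the algebra of local elements. Put $\A_L=\A_{\Z_{<0}}$ and $\A_R=\A_{\Z_{\ge0}}$. We write $\Theta$ for the parity automorphism and $\partial a\in\{0,1\}$ for the degree of a homogeneous element. A state is \emph{even} if it is $\Theta$-invariant.

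Let $G$ be a finite group and $\pp:G\to\Z_2$ a homomorphism. The symmetry is an action $\alpha$ of $G$ on $\A$, where $\alpha_g$ is linear if $\pp(g)=0$ and anti-linear if $\pp(g)=1$.\footnote{In \cite{BO}, $\alpha$ is obtained by second quantization from operators on $\C^d$. The definition of the index there requires $g\mapsto\alpha_g$ to be a homomorphism, as we do here.} We need only that $\alpha_g$ commutes with $\Theta$ and preserves $\A_R$. For a state $\varphi$ and a unitary $u$, define states $\varphi^u$ and $g\cdot\varphi$ by
\[
\varphi^u(a)=\varphi(u^*au),\qquad (g\cdot\varphi)(\alpha_g(a))=\varphi(a),\qquad a=a^*.
\]
Both operations preserve norm distances, and
\begin{equation}\label{rules}
(\varphi^v)^u=\varphi^{uv},\qquad g\cdot\varphi^u=(g\cdot\varphi)^{\alpha_g(u)}.
\end{equation}

Given an even state $\omega$, we let $\A$ act on the GNS space $\Hs$ without naming the representation. The cyclic vector is $\Omega$, the grading operator is defined by $\Gamma a\Omega=\Theta(a)\Omega$, and $\ev{T}{\xi}=\langle\xi,T\xi\rangle$. We use two standard facts about a unital $C^*$-algebra that acts irreducibly. Any unit vector is mapped to any other by one of its unitaries (Kadison transitivity, \cite[Theorem 5.4.5]{KR}). The states of two unit vectors $\xi,\eta$ are at distance $2(1-|\langle\xi,\eta\rangle|^2)^{1/2}$.

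An \emph{interaction} $\Phi$ assigns an even self-adjoint element $\Phi(X)\in\A_X$ to each finite set $X$. All interactions have finite range and satisfy $\sup_X\|\Phi(X)\|<\infty$. With $H_\Lambda=\sum_{X\subset\Lambda}\Phi(X)$, the dynamics is $\tau_t=\lim_{\Lambda}\Ad e^{itH_\Lambda}$. Its generator satisfies $\delta(a)=i[H_\Lambda,a]$ for local $a$ and large $\Lambda$. A \emph{ground state} is a state $\omega$ with $-i\omega(a^*\delta(a))\ge0$ on the domain of $\delta$. It has a bulk Hamiltonian $H\geq0$ on $\Hs$, given by $e^{itH}a\Omega=\tau_t(a)\Omega$.

Each application of $\delta$ lengthens the support of a local element by a bounded amount, so $\|\delta^n(a)\|\le C_a^n\,n!$ for $a\in\Aloc$ and $n\geq1$. A dense invariant subspace of analytic elements is a core \cite[Section 3.1]{BR}. Thus $\Aloc$ is a core for $\delta$, and $\Aloc\Omega$ is a core for $H$.

\begin{defn}
A ground state has \emph{gap} $\gamma>0$ if $\ker H=\C\Omega$ and the spectrum of $H$ lies in $\{0\}\cup[\gamma,\infty)$. Let $\mathcal G_f^{e,\alpha}$ be the set of $\alpha$-invariant interactions that have exactly one ground state and for which this state has a gap.
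\end{defn}

By uniqueness, the ground state of $\Phi\in\mathcal G_f^{e,\alpha}$ is pure, even and $\alpha$-invariant.

In Section \ref{sec:index} we recall the index and construct a product vector. In Section \ref{sec:stability} we prove that the index is constant along continuous gapped paths (Theorem \ref{main}).

\begin{rem}[Scope]
The split property is needed to state the theorem, because the index is defined through it. We use it for one state at a time, with no estimate and no uniformity along the path. The stacking law and the matrix product representations of \cite{BO} are not discussed here.
\end{rem}

\section{The index of a pure split state}\label{sec:index}

\subsection{The half-chain algebra}

Let $\omega$ be a pure even state and let $\M=\A_R''\subset B(\Hs)$, graded by $\Theta=\Ad\Gamma$. By weak continuity, $ab=(-1)^{\partial a\,\partial b}ba$ for homogeneous $a\in\A_L$ and $b\in\M$.

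An even central element of $\M$ therefore commutes with $\A$, and so it is a scalar. In particular, the product of two odd central elements is a scalar. This leaves two cases, as in \cite{BO}.
\begin{itemize}
\item[$\kappa=0$:] $\M$ is a factor. We set $P=1$.
\item[$\kappa=1$:] The center of $\M$ is spanned by $1$ and an odd self-adjoint unitary $c$, unique up to sign. We set $P=\frac12(1+c)$. Then $\Theta(P)=1-P$, and $x\mapsto Px$ is an isomorphism from the even part $\M^{(0)}$ onto the factor $P\M$, with inverse $y\mapsto y+\Theta(y)$.
\end{itemize}
Since $\ev{c}{\Omega}=0$, the vector $\Omega$ separates the center. Hence $\M$ is canonically isomorphic to the von Neumann algebra in the GNS representation of $\omega|_{\A_R}$.

The state $\omega$ is \emph{split} if $\M$ is of type I, that is, if $P\M\cong B(\K)$ for some Hilbert space $\K$. If $\omega$ is split and $\kappa=0$, then $\Theta|_\M=\Ad\Gamma_R$ for a self-adjoint unitary $\Gamma_R\in\M$, which is even and unique up to sign.

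The next lemma is a concrete form of Matsui's result that split states are quasi-equivalent to product states \cite{Matsui20}.

\begin{lem}\label{product}
Let $\omega$ be pure, even and split. There are unit vectors $\eta_+,\eta\in\Hs$ and a pure normal state $\varphi$ of $\M$ such that $\Gamma\eta_+=\eta_+$, $\varphi(P)=1$ and
\begin{equation}\label{eq:product}
\ev{ab}{\eta}=\ev{a}{\eta_+}\,\varphi(b),\qquad a\in\A_L,\ b\in\A_R.
\end{equation}
\end{lem}

\begin{proof}
The identity is a sum of even projections $e_+\in\M$ for which $e=Pe_+$ is minimal. For $\kappa=0$, diagonalize $\Gamma_R$. For $\kappa=1$, write $P$ as a sum of minimal projections $e$ and take $e_+=e+\Theta(e)$. Choose one with $e_+\Omega\ne0$, and define $\varphi$ by $ebe=\varphi(b)e$. Let $\eta_+=e_+\Omega/\|e_+\Omega\|$. Put $\eta=\eta_+$ if $\kappa=0$ and $\eta=\sqrt2P\eta_+$ if $\kappa=1$. Then $\eta$ is a unit vector and $e\eta=\eta$.

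If $\kappa=0$, or if $a$ is even, then $a$ commutes with $e$, so $\ev{ab}{\eta}=\ev{a\,ebe}{\eta}=\ev{a}{\eta}\varphi(b)$. This settles the case $\kappa=0$. Let $\kappa=1$. For even $a$ we have $\ev{a}{\eta}=\ev{(1+c)a}{\eta_+}=\ev{a}{\eta_+}$, because $ca$ is odd. For odd $a$, the operator $ab$ anti-commutes with $c$ while $c\eta=\eta$, so both sides of \eqref{eq:product} vanish.
\end{proof}

\subsection{The index}

Now let $\omega$ also be $\alpha$-invariant, so that $\alpha$ extends to $\M$. By Wigner's theorem, a linear/anti-linear action of a group on $B(\K)$ is implemented by unitaries/anti-unitaries $V_g$, unique up to phases. They satisfy $V_gV_h=\upsilon(g,h)V_{gh}$, where
\begin{equation}\label{cocycle}
\upsilon(h,k)^{(-1)^{\pp(g)}}\,\upsilon(g,hk)=\upsilon(g,h)\,\upsilon(gh,k).
\end{equation}
Changing the phases makes $\upsilon$ run through a cohomology class with coefficients in $U(1)_\pp$, the \emph{class of the action}.

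\begin{defn}[{\cite[Definitions 2.10 and 2.18]{BO}}]
The index of $\omega$ is
\[
\ind\omega=(\kappa,\qq,[\upsilon])\in\Z_2\times H^1(G,\Z_2)\times H^2(G,U(1)_\pp).
\]
If $\kappa=0$, then $\alpha_g(\Gamma_R)=(-1)^{\qq(g)}\Gamma_R$ and $[\upsilon]$ is the class of $\alpha$ on $\M$. If $\kappa=1$, then $\alpha_g(c)=(-1)^{\qq(g)}c$ and $[\upsilon]$ is the class of $\alpha$ on $\M^{(0)}$. For $\Phi\in\mathcal G_f^{e,\alpha}$, $\ind(\Phi)$ is the index of its ground state.
\end{defn}

The last sentence presupposes that the ground state of each $\Phi\in\mathcal G_f^{e,\alpha}$ is split, which is Matsui's theorem \cite{Matsui13,Matsui20}.\footnote{The paper \cite{Matsui20} is phrased for translation invariant models. We take the general statement, as the premise of the definition, in the form in which \cite{BO} quotes it. See also \cite{Ukai} for the underlying area law in a setting that includes fermions.}

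To treat both values of $\kappa$ at once, we pass to a little group in the manner of Mackey \cite{Mackey}. Let $\hG=G\times\Z_2$ act by $\alpha_{(g,\sigma)}=\alpha_g\Theta^\sigma$, with $\pp(g,\sigma)=\pp(g)$. The subgroup
\[
J=\{h\in\hG:\alpha_h(P)=P\}
\]
has index $2^\kappa$ in $\hG$ and acts on $P\M\cong B(\K)$. Let $[\hu]\in H^2(J,U(1)_\pp)$ be the class of this action.

\begin{lem}\label{little}
The pair $(J,[\hu])$ does not depend on the sign of $c$, and it determines $\ind\omega$.
\end{lem}

\begin{proof}
If $\kappa=1$, then $J$ is the graph of $\qq$, and $\alpha_{(g,\qq(g))}(Px)=P\alpha_g(x)$ for even $x$. So $[\hu]$ is $[\upsilon]$ under the identification $J\cong G$.

If $\kappa=0$, then $J=\hG$, and $[\upsilon]$ is the restriction of $[\hu]$ to $G$. Let $\theta$ generate the factor $\Z_2$. Choose the phases so that $V_\theta^2=1$, which is a condition on the cocycle $\hu$ alone. Then $V_\theta=\pm\Gamma_R$, and hence $(-1)^{\qq(g)}=\hu(g,\theta)/\hu(\theta,g)$.
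\end{proof}

\section{The stability of the index}\label{sec:stability}

We consider interactions $\Phi_s$ and states $\omega_s$, $s\in[0,1]$, of the following kind.

\begin{assum}\label{assump}\leavevmode
\begin{enumerate}
\item[(i)] Each map $s\mapsto\Phi_s(X)$ is norm continuous. There is an $m$, independent of $s$, such that $\Phi_s(X)=0$ whenever $\diam X\ge m$.
\item[(ii)] There is a $\gamma>0$ such that each $\omega_s$ is a pure even ground state of $\Phi_s$ with gap $\gamma$.
\item[(iii)] For each $a\in\A$, the map $s\mapsto\omega_s(a)$ is continuous.
\end{enumerate}
\end{assum}

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item[(a)] If Assumption \ref{assump} holds and every $\omega_s$ is split and $\alpha$-invariant, then $\ind\omega_s$ does not depend on $s$.
\item[(b)] If $\Phi_s\in\mathcal G_f^{e,\alpha}$ satisfy \textup{(i)} and their ground states have a common gap $\gamma>0$, then $\ind(\Phi_0)=\ind(\Phi_1)$.
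\end{enumerate}
\end{thm}

Part (b) contains \cite[Theorem 3.3]{BO}. Of the hypotheses in \cite[Assumption 3.2]{BO}, it drops the differentiability in item (i) and all of items (iv), (v) and (vii).

\subsection{Half-chain involutions}

The following lemma is the only place where the gap is used.

\begin{lem}\label{gap}
Suppose that Assumption \ref{assump} holds. Let $r$ be an automorphism of $\A$ with $r^2=\mathrm{id}$ that preserves each $\A_X$ and fixes $\Phi_s(X)$ whenever $X$ lies in one half of the chain. Suppose that, for each $s$, a self-adjoint unitary $S_s$ implements $r$ on $\Hs_s$. Then
\[
s\longmapsto|\langle a\Omega_s,S_s\,b\Omega_s\rangle|
\]
is continuous for all $a,b\in\A$.
\end{lem}

\begin{proof}
Put $W_s=\sum_X\big(r(\Phi_s(X))-\Phi_s(X)\big)$. Only sets $X\subset[-m,m]$ contribute, so $W_s$ is local and norm continuous in $s$. Also $r(W_s)=-W_s$. We claim that
\begin{equation}\label{SHS}
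S_sH_sS_s=H_s+W_s .
\end{equation}
Fix $s$ and drop it from the notation. For large $\Lambda$ we have $r(H_\Lambda)=H_\Lambda+W$. The Dyson series of $e^{it(H_\Lambda+W)}e^{-itH_\Lambda}$ converges in norm, as $\Lambda\to\Z$, to that of $e^{it(H+W)}e^{-itH}$. Hence $e^{it(H+W)}$ implements $r\tau_tr$, and so does $Se^{itH}S$. By irreducibility, $SHS=H+W+E$ for some real number $E$. Conjugating once more by $S$ gives $H=H+2E$, which proves \eqref{SHS}.

Thus $H_s+W_s$ has kernel $\C S_s\Omega_s$, and the rest of its spectrum lies in $[\gamma,\infty)$. Fix $s_0$ and $\varepsilon>0$. Since $\Aloc\Omega_{s_0}$ is a core for $H_{s_0}+W_{s_0}$, there is a local $z$ such that
\begin{equation}\label{trial}
\big|\,\|z\Omega_s\|-1\big|<\varepsilon,\qquad \|(H_s+W_s)z\Omega_s\|<\gamma\varepsilon
\end{equation}
at $s=s_0$. For a sufficiently large finite $\Lambda$, independent of $s$,
\[
(H_s+W_s)z\Omega_s=y_s\Omega_s,\qquad y_s=[H_{\Lambda,s},z]+W_sz,
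\]
and $y_s$ is norm continuous. So $\omega_s(z^*z)$ and $\omega_s(y_s^*y_s)$ are continuous, and \eqref{trial} holds in a neighborhood of $s_0$.

For $s$ in this neighborhood, the gap puts $z\Omega_s$ within $\varepsilon$ of the line $\C S_s\Omega_s$. Hence $z\Omega_s$ is within $3\varepsilon$ of a unit vector on that line, and
\[
\Big|\,|\langle a\Omega_s,S_s\Omega_s\rangle|-|\omega_s(a^*z)|\,\Big|\le3\varepsilon\|a\|.
\]
Since $\omega_s(a^*z)$ is continuous and $\varepsilon$ is arbitrary, this proves continuity at $s_0$ for $b=1$. For general $b$, use $\langle a\Omega_s,S_sb\Omega_s\rangle=\langle r(b)^*a\Omega_s,S_s\Omega_s\rangle$.
\end{proof}

From now on, the hypotheses of Theorem \ref{main}(a) are in force. The first application uses the known description of $\kappa$ through the half-chain parity; see \cite{Matsui20,MS}.

\begin{lem}\label{kappa}
The number $\kappa_s$ does not depend on $s$.
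\end{lem}

\begin{proof}
Let $r$ be the identity on $\A_L$ and $\Theta$ on $\A_R$. It is implemented by $S=\Gamma_R$ if $\kappa=0$, and by $S=ic\Gamma$ if $\kappa=1$. In either case the vector $S_s\Omega_s$ has parity $\kappa_s$. Given $s_0$, choose $a$ of degree $\kappa_{s_0}$ with $\langle a\Omega_{s_0},S_{s_0}\Omega_{s_0}\rangle\ne0$. By Lemma \ref{gap}, this overlap stays non-zero near $s_0$. Vectors of different parity are orthogonal, so $\kappa_s$ is locally constant.
\end{proof}

\subsection{Two copies of the chain}

Let $\B$ be the CAR-algebra over $\ell^2(\Z)\otimes(\C^d\oplus\C^d)$. It is generated by two copies of $\A$, which we write as $a\mapsto a_1$ and $a\mapsto a_2$. For each $s$ it acts on $\Hs\otimes\Hs$ by
\[
a_1=a\otimes1,\qquad a_2=\Gamma^{\partial a}\otimes a .
\]
This action is irreducible: the weak closure of the first copy contains $\Gamma\otimes1$, so that of $\B$ contains $1\otimes\A$. Note that $a_1b_2(\Omega\otimes\Omega)=a\Omega\otimes b\Omega$ for all $a,b\in\A$.

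The interaction $\Phi_s(X)_1+\Phi_s(X)_2$ has the ground state $a_1b_2\mapsto\omega_s(a)\omega_s(b)$, with vector $\Omega_s\otimes\Omega_s$ and bulk Hamiltonian $H_s\otimes1+1\otimes H_s$. Hence the doubled path satisfies Assumption \ref{assump}, with $2d$ in place of $d$.

Let $r$ be the Bogoliubov automorphism of $\B$ that exchanges the two copies on the sites $\ge0$ and acts trivially on the sites $<0$. It fixes every term of the doubled interaction that lies in one half of the chain. The next lemma supplies the remaining hypothesis of Lemma \ref{gap}.

\begin{lem}\label{swap}
For each $s$, a self-adjoint unitary $S$ implements $r$ on $\Hs\otimes\Hs$. If $\zeta_+,\zeta\in\Hs$ are unit vectors and $\Gamma\zeta_+=\zeta_+$, then the normal state $\chi[\zeta_+,\zeta]:T\mapsto\ev{T\otimes1}{S(\zeta_+\otimes\zeta)}$ of $B(\Hs)$ satisfies
\begin{equation}\label{glue}
\chi[\zeta_+,\zeta](ab)=\ev{a}{\zeta_+}\ev{b}{\zeta},\qquad a\in\A_L,\ b\in\A_R.
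\end{equation}
\end{lem}

\begin{proof}
Take $\eta$ from Lemma \ref{product}, and let $\rho$ be the average of the projections onto $\eta$ and $\Gamma\eta$. The state of $\A$ with density $\rho$ is $ab\mapsto\psi(a)\psi'(b)$, where $\psi$ and $\psi'$ are even states of $\A_L$ and $\A_R$.

Consider the state of $\B$ with density $\rho\otimes\rho$. Evaluate it on $(ab)_1(a'b')_2$, with homogeneous $a,a'\in\A_L$ and $b,b'\in\A_R$. The value is zero unless all four elements are even, in which case it is $\psi(a)\psi'(b)\psi(a')\psi'(b')$. So this state is $r$-invariant. The irreducible representation of $\B$ and its composition with $r$ thus share a normal state, and hence are unitarily equivalent. The square of an implementing unitary is a scalar, which we normalize to $1$.

For homogeneous $b$ we have $S(ab\otimes1)S=a_1b_2=a\Gamma^{\partial b}\otimes b$. This gives \eqref{glue}.
\end{proof}

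Now fix $s$ and a sequence $s_n\to s$. Objects at $s_n$ carry the subscript $n$, and objects at $s$ carry none. Take $\eta_+$, $\eta$ and $\varphi$ from Lemma \ref{product} for $\omega$. By Kadison transitivity there are unitaries $x,y\in\A$ with
\[
x\Omega=\eta_+,\qquad y\Omega=\eta .
\]
We may take $x$ even, because the even subalgebra has weak closure $\{\Gamma\}'$ and so acts irreducibly on the even subspace. Note that $\omega^y|_{\A_R}=\varphi$. The next proposition shows that every way of preparing the pure state $\varphi$ at $s$ prepares, asymptotically, one and the same pure state at $s_n$.

\begin{prop}\label{key}
There are pure normal states $\varphi_n$ of $\M_n$ such that, for every unitary $v\in\A$ with $\omega^v|_{\A_R}=\varphi$,
\[
\big\|\omega_n^v|_{\A_R}-\varphi_n\big\|\to0 .
\]
\end{prop}

\begin{proof}
By \eqref{eq:product} and \eqref{glue}, $\chi[x\Omega,v\Omega]$ is the vector state of $\eta$. A vector in $\Hs\otimes\Hs$ with a pure marginal is an elementary tensor. Therefore $S(x\Omega\otimes v\Omega)=y\Omega\otimes w\Omega$ for some unitary $w\in\A$. Lemma \ref{gap}, applied to the doubled path and the elements $y_1w_2$ and $x_1v_2$, gives
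\[
|\langle y\Omega_n\otimes w\Omega_n,\,S_n(x\Omega_n\otimes v\Omega_n)\rangle|\to1 .
\]
Both vectors are unit vectors. Taking their first marginals, we get
\begin{equation}\label{close}
\big\|\chi_n[x\Omega_n,v\Omega_n]-\ev{\,\cdot\,}{y\Omega_n}\big\|\to0 .
\end{equation}
As $x\Omega_n$ is even, \eqref{glue} applies, and restriction to $\A_R$ yields $\|\omega_n^v|_{\A_R}-\omega_n^y|_{\A_R}\|\to0$. It remains to show that $\omega_n^y|_{\A_R}$ is asymptotically pure.

The algebra $\M_n$ is a direct sum of at most two type I factors. So the state of $y\Omega_n$ on $\M_n$ is a convex combination of pure states supported on mutually orthogonal minimal projections $e_i$. Their weights are $\lambda_i=\|e_iy\Omega_n\|^2>0$, and the $i$-th state is given by the vector $\zeta_i=\lambda_i^{-1/2}e_iy\Omega_n$. By \eqref{glue},
\[
\chi_n[x\Omega_n,y\Omega_n]=\sum_i\lambda_i\,\chi_n[x\Omega_n,\zeta_i].
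\]
Let $Q$ be the projection onto $y\Omega_n$. The state $\chi_n[x\Omega_n,\zeta_i]$ agrees with that of $\zeta_i$ on $\M_n$, so it takes the value $1$ on $e_i$. Its value on $Q$ is then at most $\|e_iQe_i\|=\lambda_i$. Therefore
\[
\chi_n[x\Omega_n,y\Omega_n](Q)\le\sum_i\lambda_i^2\le\max_i\lambda_i .
\]
The left side tends to $1$, by \eqref{close} with $v=y$. Take for $\varphi_n$ the pure state of largest weight.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(a) By Lemma \ref{little} and the connectedness of $[0,1]$, it suffices to show that $(J_n,[\hu_n])=(J,[\hu])$ for large $n$, whenever $s_n\to s$. Take $\varphi_n$ from Proposition \ref{key}. The case $v=y$ shows that $\varphi_n\to\varphi$ pointwise on $\A_R$. If $\kappa=1$, choose the sign of $c_n$ so that $\varphi_n(P_n)=1$. The algebra $\A_R$ acts irreducibly on $\K$ and on $\K_n$, and $\varphi$ and $\varphi_n$ are the states of unit vectors $\xi\in\K$ and $\xi_n\in\K_n$.

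For $h\in J$, let $V_h$ implement $\alpha_h$ on $\K$. Choose a unitary $u_h\in\A_R$ with $u_h\xi=V_h\xi$. This is possible whether $V_h$ is unitary or anti-unitary. Then $h\cdot\varphi=\varphi^{u_h}$ and $V_hV_k\xi=\alpha_h(u_k)u_h\xi$, so
\begin{equation}\label{formula}
\hu(h,k)=\langle V_{hk}\xi,V_hV_k\xi\rangle=\varphi\big(u_{hk}^*\,\alpha_h(u_k)\,u_h\big).
\end{equation}

Put $v=u_h^*\alpha_h(y)$. By \eqref{rules} and the invariance of the states,
\[
\omega^v|_{\A_R}=(h\cdot\varphi)^{u_h^*}=\varphi,\qquad
\omega_n^v|_{\A_R}=\big(h\cdot\omega_n^y|_{\A_R}\big)^{u_h^*}.
\]
Proposition \ref{key}, applied to both $v$ and $y$, now gives
\begin{equation}\label{transport}
\|h\cdot\varphi_n-\varphi_n^{u_h}\|\to0,\qquad h\in J.
\end{equation}

The two states in \eqref{transport} are supported under $\alpha_h(P_n)$ and $P_n$ respectively. If $h\notin J_n$, these projections are orthogonal and the distance is $2$. Thus $J\subset J_n$ for large $n$. By Lemma \ref{kappa} both subgroups have the same index in $\hG$, so $J_n=J$.

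Let $V_{n,h}$ implement $\alpha_h$ on $\K_n$. The states in \eqref{transport} are those of the vectors $V_{n,h}\xi_n$ and $u_h\xi_n$. We can therefore choose the phase of $V_{n,h}$ so that $\|V_{n,h}\xi_n-u_h\xi_n\|\to0$. The computation that gave \eqref{formula} then gives
\[
\hu_n(h,k)=\varphi_n\big(u_{hk}^*\,\alpha_h(u_k)\,u_h\big)+o(1)\longrightarrow\hu(h,k).
\]

For large $n$, write $\hu_n/\hu=e^{i\vartheta}$ with $|\vartheta|<\pi/2$. The cocycle identity \eqref{cocycle} says that
\[
(-1)^{\pp(h)}\vartheta(k,l)+\vartheta(h,kl)-\vartheta(h,k)-\vartheta(hk,l)\in2\pi\Z,
\]
and the bound on $\vartheta$ forces this number to be zero. Averaging over $l\in J$ gives
\[
\vartheta(h,k)=f(h)+(-1)^{\pp(h)}f(k)-f(hk),\qquad f(h)=|J|^{-1}\sum_{l\in J}\vartheta(h,l).
\]
So $\hu_n/\hu$ is a coboundary, and $[\hu_n]=[\hu]$.

\smallskip
(b) Only Assumption \ref{assump}(iii) needs to be checked. Let $s_n\to s$, and let $\omega'$ be a weak-$*$ cluster point of $\omega_{s_n}$. For local $a$ we have $\delta_{s_n}(a)\to\delta_s(a)$ in norm, so $-i\omega'(a^*\delta_s(a))\ge0$. Since $\Aloc$ is a core, $\omega'$ is a ground state of $\Phi_s$, and uniqueness gives $\omega'=\omega_s$. By compactness, $\omega_{s_n}\to\omega_s$. Now (a) applies. \qed

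\begin{rem}
Part (a) needs neither uniqueness of the ground states nor symmetry of the interactions, only symmetry of the states. Its proof also does not use the product form of $\hG$. The pair $(J,[\hu])$ is therefore constant for any finite symmetry group of this kind that contains $\Theta$ as a central element, for instance the group generated by a time reversal whose square is $\Theta$.
\end{rem}

\end{document}
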